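\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\Lc}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Perturbed polyharmonic operators in two dimensions]{Rigidity and local equivalence of perturbed polyharmonic operators in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30; 35J40}
\keywords{Inverse boundary value problem; Polyharmonic operator; Local Cauchy data; Riemann surface.}

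\begin{abstract}
We consider smooth perturbations of $\Delta^m$ in two dimensions. An operator containing only the derivatives $\partial^j\db^k$ with $j,k\le m$ is shown to be determined, by its Cauchy data on any boundary arc, among all operators that differ from it by terms of order at most $2m-2$ and agree with it to infinite order on that arc. The second operator need not have the unique continuation property. For two arbitrary perturbations of order at most $3m/2$ on unknown Riemann surfaces, known near the boundary, we show that the Cauchy data coincide exactly when the surfaces are conformally equivalent and the sheaves of solutions are isomorphic relative to the boundary. The proofs use $\db$-estimates in one and two variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a bounded domain with smooth boundary and let $m\ge2$. We are concerned with the inverse boundary value problem for
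\begin{equation}\label{op}
\Lc=\partial^m\db^m+\sum_{j+k\le 2m-1}A_{j,k}\partial^j\db^k,\qquad A_{j,k}\in C^\infty(\overline\Omega;\C),
\end{equation}
where $\partial$ and $\db$ are the derivatives in $z=x_1+ix_2$ and $\bar z$. For $m=2$ such operators describe thin elastic plates. Given a nonempty open set $\Gamma\subset\partial\Omega$, the local Cauchy data are
\[
\mathcal C_\Gamma(\Lc)=\big\{(\partial_\nu^lu|_\Gamma)_{0\le l<2m}:\ u\in H^{2m}(\Omega),\ \Lc u=0,\ \supp(\partial_\nu^lu|_{\partial\Omega})\subset\Gamma\text{ for }l<m\big\},
\]
with $\nu$ the outer normal. We write $\mathcal C(\Lc)$ when $\Gamma$ is the whole boundary.

In two dimensions, Ikehata \cite{Ik} proved local uniqueness for the plate equation. Bansal, Krishnan and Pattar \cite{BKP} proved global uniqueness from full data when both operators contain only lower order terms with $j,k\le m-1$. This excludes some terms of each order from $m$ to $2m-2$.

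In dimensions $n\ge3$, Krupchyk, Lassas and Uhlmann \cite{KLU} recovered first order perturbations, and later work reaches order $m$; see \cite{BKS,BGF} and the references there. Sahoo and Salo \cite{SS} showed that the problem linearized at $\Delta^m$ is injective up to order $2m-2$. They point out that the Carleman estimates behind complex geometric optics (CGO) solutions confine the nonlinear theory to order $m$. There is a second barrier at order $3m/2$. Unique continuation holds up to that order \cite{Pr}, but it can fail for smooth perturbations of higher order when $m$ is large \cite{Pl}.

For second order equations in two dimensions, Bukhgeim \cite{Buk} recovered a potential. Local data were treated in \cite{IUY,GT}, systems in \cite{AGTU}, and unknown Riemann surfaces in \cite{LU}. In higher dimensions, the smooth anisotropic Calder\'on problem was recently solved by continuing mixed Green kernels \cite{OA,CFKU}.

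Our first result removes the restriction of \cite{BKP} from one of the two operators and weakens it for the other. Call an operator \emph{rectangular} if it has the form $\sum_{j,k=0}^mA_{j,k}\partial^j\db^k$ with $A_{m,m}>0$. The smooth operators of \cite{BKP}, all perturbations of $\Delta^m$ of order at most $m$, and all isotropic plates are rectangular.

\begin{theorem}\label{T1}
Let $\Lc$ and $\tL$ be of the form \eqref{op}, with coefficients that agree to infinite order on $\Gamma$. Suppose that $\Lc$ is rectangular and that
\begin{equation}\label{slice}
A_{j,2m-1-j}=\tilde A_{j,2m-1-j}\quad\text{in }\Omega,\qquad m\le j\le 2m-1.
\end{equation}
Then $\mathcal C_\Gamma(\Lc)=\mathcal C_\Gamma(\tL)$ implies $\Lc=\tL$.
\end{theorem}

Condition \eqref{slice} holds whenever $\tL-\Lc$ has order at most $2m-2$. In particular, no smooth compactly supported perturbation of $\Delta^m$ of that order is invisible, whatever its size. Some condition at order $2m-1$ is forced by the gauge $\Lc\mapsto e^{-\phi}\Lc e^\phi$. Remark \ref{sharp} shows that the linearized problem needs all $m$ conditions.

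Theorem \ref{T1} is a case of an algebraic criterion, which also allows the principal part to change. A \emph{perturbation of bi-order $(a,b)$} is a map
\[
q\longmapsto Q[q]=\sum_{r+j\le a,\ s+k\le b}c_{r,s,j,k}\,(\partial^r\db^sq)\,\partial^j\db^k
\]
with smooth coefficients, of which the leading ones $c_{a-j,b-k,j,k}$ are constants. Its \emph{symbol} is the polynomial $\sum c_{a-j,b-k,j,k}\alpha^j\beta^k$. For example, $q\mapsto\partial^r\db^s\circ q\,\partial^j\db^k$ has symbol $(1+\alpha)^r(1+\beta)^s\alpha^j\beta^k$. Define the ideal
\[
I=\big(\alpha^m\beta^m,\ (1+\alpha)^m(1+\beta)^m\big)\subset\C[\alpha,\beta].
\]

\begin{theorem}\label{T2}
Let $\Lc,\tL$ be elliptic operators of order $2m$ with coefficients in $C^\infty(\overline\Omega)$, and let $\omega\supset\Gamma$ be connected and relatively open in $\overline\Omega$. Let $Q_i$ be finitely many perturbations, with values in the operators of order at most $2m$, whose symbols are linearly independent modulo $I$. Suppose that on $\omega$ the operator $\Lc$ is rectangular and $\tL-\Lc=\sum_iQ_i[q_i]$, where the $q_i\in C^\infty(\omega)$ vanish to infinite order on $\Gamma$. If $\mathcal C_\Gamma(\tL)\subset\mathcal C_\Gamma(\Lc)$, then all $q_i$ vanish on $\omega$.
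\end{theorem}

The general anisotropic Kirchhoff--Love plate operator is
\begin{align*}
&(\db^2c_0\partial^2+\partial^2c_0\db^2)+\partial\db c_1\partial\db+(\partial\db c_2\partial^2+\partial^2c_2\partial\db)\\
&\qquad+(\partial\db\bar c_2\db^2+\db^2\bar c_2\partial\db)+\partial^2c_4\partial^2+\db^2\bar c_4\db^2,
\end{align*}
with $c_0,c_1$ real and with positive definite energy. It is isotropic when $c_2=c_4=0$.

\begin{cor}\label{plate}
A smooth isotropic plate is determined by $\mathcal C_\Gamma$ among all smooth plates with $c_4=0$ that agree with it to infinite order on $\Gamma$.
\end{cor}

When neither operator is rectangular, we do not prove that the coefficients agree. We do identify exactly what the Cauchy data determine, throughout the range covered by \cite{Pr}. An operator on a Riemann surface is \emph{of class $\mathcal P$} if in holomorphic charts it is
\begin{equation}\label{classP}
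\sum_{2j+k\le3m,\ j+2k\le3m}A_{j,k}\partial^j\db^k,\qquad A_{j,k}\in C^\infty,\quad A_{m,m}\text{ nowhere zero}.
\end{equation}
This class contains the rectangular operators and all perturbations of order at most $3m/2$. For $m=2$ it contains every operator \eqref{op}. Both classes are preserved by holomorphic changes of variable and by the formal transpose $\Lc\mapsto\Lc^t$.

\begin{theorem}\label{T3}
Let $M_1,M_2$ be relatively compact domains with smooth boundary in noncompact Riemann surfaces. Suppose that a neighborhood $U$ of $\partial M_1$ is identified biholomorphically with a neighborhood of $\partial M_2$, so that $M_1\cap U=M_2\cap U$. Let $\Lc_i$ be of class $\mathcal P$ on $M_i\cup U$, with $\Lc_1=\Lc_2$ on $U$. The following are equivalent.
\begin{enumerate}
\item $\mathcal C(\Lc_1)=\mathcal C(\Lc_2)$.
\item There are a biholomorphism $M_1\to M_2$ and, over it, a linear isomorphism between the sheaves of solutions of $\Lc_1$ and $\Lc_2$, both equal to the identity near the boundary.
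\end{enumerate}
\end{theorem}

To prove Theorem \ref{T2} we test the usual integral identity with functions $W(z,w)$ that solve one equation in each variable. We prescribe $W$ along the diagonal and correct it by H\"ormander's $L^2$ method, following the idea of the approximation theorem of H\"ormander and Wermer \cite{HW}. Working on the product space, at a distance from the diagonal tied to the size of the unknown difference, is an idea of \cite{OA,CFKU}; we use none of their results. The outcome is that an exponential bound for $\tL-\Lc$ near an extreme point of its support implies a steeper one. Large frequencies occur only where $\tL-\Lc$ is very small, so no Carleman estimate for $\tL$ is required. Theorem \ref{T3} is proved by comparing growth rates of CGO solutions.

\section{CGO solutions}

We start with a Carleman estimate of the type found in \cite{Pr}. We include a proof because we need weights that are arbitrarily close to harmonic ones. Norms without subscripts are $L^2$ norms.

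\begin{lemma}\label{carl}
Let $\Lc$ be of class $\mathcal P$ near a compact set $K$. Let $\phi$ range over a bounded set of real $C^\infty$ functions that are uniformly strictly subharmonic near $K$. There are $C,\tau_0$ such that
\[
\|e^{\tau\phi}u\|\le C\|e^{\tau\phi}\Lc u\|\qquad\text{for }\tau\ge\tau_0\text{ and smooth $u$ supported in }K.
\]
\end{lemma}

\begin{proof}
First work in a small coordinate disc, with $A_{m,m}=1$. Write $\|u\|_\tau=\|e^{\tau\phi}u\|$ and $\delta=\partial+2\tau\phi_z$. For a constant $\lambda$, integration by parts gives
\begin{equation}\label{basic}
\|(\db-\lambda)u\|_\tau^2=\|(\delta+\bar\lambda)u\|_\tau^2+2\tau\int\phi_{z\bar z}|u|^2e^{2\tau\phi}.
\end{equation}
Give $\db$, $\delta$ and $\tau^{1/2}$ weight one, and smooth functions weight zero. We claim that each product $\Pi$ of weight $s$ satisfies $\|\Pi u\|_\tau\le C\|\db^su\|_\tau$. By \eqref{basic}, the leftmost factor of weight one may be replaced by $\db$. Commuting this $\db$ to the right produces products of weight $s-1$, and $\tau$ times products of weight $s-2$. The claim follows by induction and \eqref{basic}.

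Since $\partial=\delta-2\tau\phi_z$, the operator $\partial^j\db^k$ equals $(-2\tau\phi_z)^j\db^k$ plus products of weight less than $2j+k$. Call $\partial^j\db^k$ \emph{interior} if both inequalities in \eqref{classP} are strict. For such a monomial,
\begin{equation}\label{int}
\|\partial^j\db^ku\|_\tau\le C\tau^{-1/2}\|\partial^m\db^mu\|_\tau.
\end{equation}
For $j\ge m$ this is the claim applied to $\partial^mu$. The case $k\ge m$ is symmetric, and the remaining case follows from \eqref{basic} and its conjugate.

Put
\[
L_+=\sum_{l\ge0}A_{m+l,m-2l}\partial^l\db^{m-2l},\qquad L_-=\sum_{l\ge0}A_{m-2l,m+l}\partial^{m-2l}\db^l.
\]
Replace $\partial$ by $-2\tau\phi_z$ in $L_+$ and freeze the coefficients at the center of the disc. The result is $\prod_{i=1}^m(\db-\tau^{1/2}\lambda_i)$ with bounded $\lambda_i$. By \eqref{basic}, $\|\db v\|_\tau\le C\|(\db-\tau^{1/2}\lambda_i)v\|_\tau$. The error is an arbitrarily small multiple of $\|\db^mu\|_\tau$ if the disc is small and $\tau$ is large. Hence $\|\db^mu\|_\tau\le C\|L_+u\|_\tau$, and likewise $\|\partial^mu\|_\tau\le C\|L_-u\|_\tau$.

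The operators $[L_+,\partial^m]$ and $\Lc-L_-L_+$ contain only interior monomials. So \eqref{int} gives $\|\partial^m\db^mu\|_\tau\le C\|\Lc u\|_\tau$. Commutators with cutoff functions also contain only interior monomials, and a fixed partition of unity finishes the proof.
\end{proof}

The weights $-\log|z-z_0|+\epsilon|z-z_0|^2$ show in the usual way that a solution vanishing on an open subset of a connected domain vanishes identically. Also, Lemma \ref{carl} for $\Lc^t$ and the Hahn--Banach theorem give a right inverse of $\Lc$ on the interior of $K$ that is uniformly bounded in the norm $\|e^{-\tau\phi}\cdot\|$.

Every noncompact Riemann surface has a proper holomorphic embedding $F$ into $\C^3$, since it is Stein \cite[Chapter V]{Ho}. The function $|F-F(p)|^2$ is then strictly subharmonic for each point $p$.

\begin{prop}\label{cgo}
Let $\Lc$ be of class $\mathcal P$ and $h$ real and harmonic on a noncompact Riemann surface. Let $M'$ be a relatively compact open subset, and $p\in M'$ a point with $dh(p)\ne0$. There is $C$ such that, for each $\eta>0$ and all large $\tau$, some solution of $\Lc u=0$ in $M'$ satisfies
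\[
\|e^{-\tau h}u\|_{L^2(M')}\le C_\eta e^{C\eta\tau},\qquad\|e^{-\tau h}u\|_{L^2(|z|<\tau^{-1/2})}\ge C_\eta^{-1}\tau^{-1/2}.
\]
Here $z$ is the holomorphic coordinate with $z(p)=0$ and $h=h(p)+\re z$.
\end{prop}

\begin{proof}
We may assume $h(p)=0$. In the variable $Z=\tau^{1/2}z$, Taylor expansion of the coefficients gives
\[
e^{-\tau z}\Lc e^{\tau z}\sim\tau^{3m/2}\sum_{l\ge0}\tau^{-l/2}P_l,\qquad P_0=\sum_{2j+k=3m}A_{j,k}(0)\db_Z^k,
\]
where the $P_l$ have polynomial coefficients. The operator $P_0$ is a polynomial of degree $m$ in $\db_Z$. If $\lambda$ is one of its roots, then $P_0$ maps $e^{\lambda\bar Z}\C[Z,\bar Z]$ onto itself. We can therefore solve the transport equations in this space, starting with $a_0=e^{\lambda\bar Z}$.

Let $u_0=\chi e^{\tau z}\sum_{l\le3m+2}\tau^{-l/2}a_l(Z)$, with $\chi$ a cutoff equal to one near $p$, and let $\phi=h+\eta|F-F(p)|^2$. The resulting Gaussian factor in $Z$ gives $\|e^{-\tau\phi}u_0\|\le C_\eta$ and $\|e^{-\tau\phi}\Lc u_0\|\le C_\eta/\tau$. Solve $\Lc r=\Lc u_0$ in $M'$ with $\|e^{-\tau\phi}r\|\le C_\eta/\tau$. Then $u=u_0-r$ has both properties.
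\end{proof}

\section{Solutions in two variables}

In this section $L_0$ is a rectangular operator on $\C$ that equals $\partial^m\db^m$ outside a compact set. A subscript $z$ or $w$ shows the variable in which an operator acts, and $\jb{x}=(1+|x|^2)^{1/2}$.

Write $L_0=\sum_{j=0}^m\partial^jB_j$, where $B_j=\sum_{k\le m}B_{j,k}\db^k$ and $B_{m,m}=A_{m,m}$. Set
\[
Ju=(u,\db u,\dots,\db^{m-1}u,y_m,\dots,y_1),\qquad y_m=B_mu,\quad y_j=\partial y_{j+1}+B_ju.
\]
Then $y_0=L_0u$, and $\db^mu$ is a combination of the entries of $Ju$. Thus there is an operator
\[
\mathcal D=\operatorname{diag}(\db I_m,\partial I_m)+\text{a bounded smooth matrix}
\]
such that, with $e=(0,\dots,0,1)$, the equation $\mathcal D\mathbf u=ge$ holds exactly when $\mathbf u=Ju$ and $L_0u=g$. Let $J'$ and $\mathcal D'$ be the corresponding objects for $L_0^t$.

\begin{lemma}\label{horm}
There are $\Lambda_0$ and $C$, depending only on $L_0$, with the following property. Let $\Psi\in C^\infty(\C^2)$ be such that $\Psi-\Lambda_0(|z|^2+|w|^2)$ is plurisubharmonic both in $(z,w)$ and in $(z,\bar w)$. Let $N$ be a bounded operator between $L^2$ spaces of bounded subsets of $\C$, such that $N_w$ has norm at most one for $\|e^{-\Psi}\cdot\|$. Put $P=L_0^t-N$. If $P_wg_1=L_{0,z}g_2$, there is $W$, depending linearly on $(g_1,g_2)$, with
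\[
L_{0,z}W=g_1,\quad P_wW=g_2,\quad\|e^{-\Psi}J'_wW\|\le C\big(\|e^{-\Psi}J'_wg_1\|+\|e^{-\Psi}J_zg_2\|\big),
\]
provided that the right side is finite.
\end{lemma}

\begin{proof}
Put $\mathcal D''\mathbf v=\mathcal D'\mathbf v-(Nv_1)e$. On functions with values in $\C^{2m}\otimes\C^{2m}$, let $\mathcal D_z$ act on the first factor and $\mathcal D''_w$ on the second. They commute, so
\[
d_0\mathbf W=(\mathcal D_z\mathbf W,\mathcal D''_w\mathbf W),\qquad d_1(\mathbf g_1,\mathbf g_2)=\mathcal D_z\mathbf g_2-\mathcal D''_w\mathbf g_1,
\]
with their maximal domains, form a complex in $L^2(e^{-2\Psi})$.

Up to operators whose norms are bounded in terms of $L_0$, this is a direct sum of $\db$-complexes for the coordinates $(z,w)$, $(z,\bar w)$ and their conjugates. H\"ormander's inequality for $(0,1)$-forms \cite[Chapter IV]{Ho} therefore gives, for test functions $\mathbf g$,
\[
\Lambda_0\|e^{-\Psi}\mathbf g\|^2\le\|e^{-\Psi}d_0^*\mathbf g\|^2+\|e^{-\Psi}d_1\mathbf g\|^2+C\|e^{-\Psi}\mathbf g\|^2.
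\]
For large $\Lambda_0$ the last term is absorbed. Test functions are dense in the joint graph norm, by cutting off on large balls and mollifying. By \cite[Lemma 4.1.1]{Ho}, $d_0$ has a bounded linear right inverse on $\ker d_1$.

Apply it to $(e\otimes J'_wg_1,\ J_zg_2\otimes e)$, and let $W$ be the $(1,1)$ entry of the solution. The equation for the first column gives $L_{0,z}W=g_1$. The equation for the first row shows that this row is $J'_wW$ and that $P_wW=g_2$.
\end{proof}

For a differential operator $S$ with compactly supported coefficients, put
\[
\jb{S,W}=\int(S_zW)(z,z)\,dx.
\]
Integration by parts for products $u(z)v(w)$, followed by approximation, gives
\begin{equation}\label{pair}
\jb{SL_0,W}=\jb{S,L_{0,z}W},\qquad\jb{L_0S,W}=\jb{S,L^t_{0,w}W}.
\end{equation}

Let $Q_i$ be finitely many perturbations on $\C$ whose non-leading coefficients have compact support and whose symbols are independent modulo $I$. Write $Q[q]=\sum_iQ_i[q_i]$. The next lemma is the only place where this independence is used.

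\begin{lemma}\label{formal}
Fix a disc $D$, an index $i_0$ and an integer $n$. There are $s$ and $C$ with the following property. Let $\phi_0$ be real and affine with $|\nabla\phi_0|\le\sigma$, where $\sigma\ge2$. Let $\psi\in C_c^\infty(D)$ satisfy $|\nabla^j\psi|\le e^{\phi_0}$ for $j\le s$. Then there is $W_0\in C^\infty(\C^2)$ such that
\begin{enumerate}
\item $\jb{Q[q],W_0}=\int q_{i_0}\psi$ for all test functions $q=(q_i)$;
\item the derivatives of order at most $n$ of $L_{0,z}W_0$ and $L^t_{0,w}W_0$ vanish on the diagonal;
\item $|\nabla^jW_0(z,w)|\le\sigma^C\jb{z}^Ce^{\phi_0(w)+C|w|^2}$ for $j\le n+2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing $n$, we may assume that both components of each bi-order are at most $n$. Add to the $Q_i$ the perturbations
\[
g\mapsto A_{m,m}^{-1}g\,\partial^j\db^kL_0,\qquad g\mapsto L_0\circ A_{m,m}^{-1}g\,\partial^j\db^k\qquad(j,k\le n),
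\]
taking the second kind only for $\min(j,k)<m$. Their symbols are $\alpha^{m+j}\beta^{m+k}$ and $(1+\alpha)^m(1+\beta)^m\alpha^j\beta^k$. The two generators of $I$ are coprime, so these symbols are linearly independent. They lie in $I$, so the symbols $p_i=\sum p_{i,jk}\alpha^j\beta^k$ of the enlarged family are linearly independent. Choose numbers $r_{l,jk}$ with $\sum_{j,k}r_{l,jk}p_{i,jk}=\delta_{li}$.

For test functions $g=(g_i)$ indexed by the enlarged family, write $\sum_iQ_i[g_i]=\sum(\mathcal T_{jk}g)\partial^j\db^k$. If $(a_i,b_i)$ are the bi-orders, then
\[
\mathcal R_lg:=\sum_{j,k}r_{l,jk}\partial^j\db^k\mathcal T_{jk}g=\partial^{a_l}\db^{b_l}g_l+\cdots.
\]
The omitted terms involve only $\partial^a\db^bg_i$ with $a\le a_i$, $b\le b_i$ and $(a,b)\ne(a_i,b_i)$, and have coefficients in $C_c^\infty$.

Let $\phi=\phi_0+\Lambda'|z|^2$. By \eqref{basic}, both $\|e^\phi\partial v\|$ and $\|e^\phi\db v\|$ are at least $\sqrt{2\Lambda'}\|e^\phi v\|$. For a large $\Lambda'$, independent of $\phi_0$, the omitted terms are absorbed, and $\|e^\phi g\|\le C\|e^\phi\mathcal Rg\|$. By the Hahn--Banach theorem there is $\xi=(\xi_l)$ with $\|e^{-\phi}\xi\|\le C$ and
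\begin{equation}\label{xi}
\sum_l\int\xi_l\,\mathcal R_lg=\int g_{i_0}\psi\qquad\text{for all }g.
\end{equation}
This system expresses $\partial^{a_i}\db^{b_i}\xi_i$ through $\psi$ and derivatives of $\xi$ of order less than $a_i+b_i$. Hence $\xi$ is smooth. The oscillation of $\phi$ is bounded on the disc of radius $(\sigma+|w|)^{-1}$ about $w$. Rescaled interior estimates give $|\nabla^j\xi(w)|\le C(\sigma+|w|)^Ce^{\phi(w)}$ up to any prescribed order, if $s$ is large enough.

Define
\[
W_0(z,w)=\sum_{j,k\le n+m}\frac{(z-w)^j(\bar z-\bar w)^k}{j!\,k!}\sum_lr_{l,jk}(-\partial)^j(-\db)^k\xi_l(w).
\]
Then (3) holds, and the left side of \eqref{xi} is $\jb{\sum_iQ_i[g_i],W_0}$. This gives (1). It also gives $\jb{SL_0,W_0}=0$ for every compactly supported $S=\sum_{j,k\le n}s_{jk}\partial^j\db^k$, and $\jb{L_0S,W_0}=0$ if only terms with $\min(j,k)<m$ occur.

A general such $S$ can be written, by division, as $S_0+S_1L_0$. Here $S_0$ is of the special form just described, and $S_1$ has only terms with $j,k\le n-m$. Then $L_0S=L_0S_0+(L_0S_1)L_0$, so again $\jb{L_0S,W_0}=0$. By \eqref{pair}, the $z$-derivatives in (2) vanish on the diagonal. Differentiating along the diagonal gives the mixed ones.
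\end{proof}

\section{Proof of uniqueness of coefficients}

Assume the hypotheses of Theorem \ref{T2} and put $Q=\tL-\Lc$. We call a function \emph{clamped} on a boundary curve if its normal derivatives of order less than $m$ vanish there. Both operators are properly elliptic on $\Gamma$, and hence on the connected set $\overline\Omega$. Their Dirichlet problems, and those of their transposes, therefore obey the Fredholm alternative and elliptic regularity \cite[Chapter 2]{LM}.

\subsection*{The integral identity}
Let $\tL u=0$ and $\Lc^tv=0$, with Dirichlet data supported in $\Gamma$. Some solution of $\Lc u'=0$ has the same local Cauchy data as $u$, and $\Lc(u'-u)=Qu$. Green's formula gives
\begin{equation}\label{aless}
\int_\Omega v\,Qu=0.
\end{equation}

Push a small arc of $\Gamma$ outwards, extending $\Lc$ as a rectangular operator and $q=(q_i)$ by zero. Replace $\Gamma$ by a subarc of the new boundary, and add the new region to $\omega$. Then \eqref{aless} persists, and $q=0$ near $\Gamma$. Let $U$ be the component of $(\omega\cap\Omega)\setminus\supp q$ adjacent to $\Gamma$.

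\begin{lemma}\label{runge}
Identity \eqref{aless} holds for all clamped $u,v\in H^{2m}(\Omega)$ such that $\tL u$ and $\Lc^tv$ vanish outside $U$.
\end{lemma}

\begin{proof}
Let $R$ be $\tL$ or $\Lc^t$. Suppose that $g\in L^2(\Omega)$ vanishes on $U$ and annihilates all solutions of $Ru=0$ with Dirichlet data in $C_c^\infty(\Gamma)$. In particular it annihilates the Dirichlet kernel, so $g=R^th$ for a clamped $h$.

The Neumann data of $h$ annihilate those Dirichlet data in $C_c^\infty(\Gamma)$ that are attained by solutions. These are exactly the data annihilated by the Neumann data of the finite dimensional Dirichlet kernel of $R^t$. After subtracting an element of that kernel, $h$ has zero Cauchy data on $\Gamma$. Since $R^t$ is rectangular in $U$, unique continuation gives $h=0$ there. Thus $\int gu=\int hRu=0$ whenever $u$ is clamped and $Ru$ vanishes outside $U$.

Apply this first with $R=\tL$ and $g=Q^tv$, for $v$ as in \eqref{aless}. No boundary terms arise, because $Q$ has order at most $2m$ and vanishes near $\Gamma$. Then apply it with $R=\Lc^t$ and $g=Qu$, for $u$ as in the statement.
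\end{proof}

\subsection*{Reduction to a half-plane}
Suppose that $q\not\equiv0$. Then there is an open disc $B\subset U$ whose closure lies in $\omega\cap\Omega$ and contains a point of $\supp q$. We will show that $q$ vanishes near this point.

Make a M\"obius change of variable that sends the center of $B$ to infinity, the chosen point to $0$, and the exterior of $B$ to a disc $D_0\subset\{t<0\}$. Here and below $t=\re z$. The Jacobian is absorbed into $v$. The perturbations keep their bi-orders and symbols, once each $q_i$ is multiplied by a nonvanishing function.

The complement of $\Omega$ becomes a compact set $O\subset D_0$. Choose concentric discs $D_1\Subset D_0\Subset D$ such that $O\subset D_1$ and $\overline D\setminus D_1$ lies in the image of $\omega\cap\Omega$. Put
\[
\Sigma=D\setminus O,\qquad\mathcal V=\{u\in H^{2m}(\Sigma):u\text{ is clamped on }\partial O\}.
\]
We have $q=0$ outside $D_0$. Cutting off near $\partial D$ and using Lemma \ref{runge}, we get
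\begin{equation}\label{id}
\int_\Sigma v\,Qu=0\qquad\text{if }u,v\in\mathcal V,\quad\tL u=0,\quad\Lc^tv=0.
\end{equation}

Both $\tL\mathcal V$ and $\Lc^t\mathcal V$ are closed and of finite codimension in $L^2(\Sigma)$, since they contain the ranges of the Dirichlet problems. An annihilator of either range, extended by zero across $\partial D$, solves the transposed equation. Unique continuation then has two consequences.

First, the annihilators of $\Lc^t\mathcal V$ vanish outside $D_1$. So $\Lc^t$ has a bounded right inverse $G:L^2(D\setminus D_1)\to\mathcal V$.

Second, the annihilators of $\tL\mathcal V$ vanish outside $D_0$. As they form a finite dimensional space, they are determined by their restrictions to $\{t<-d\}$ for small $d>0$. So $\tL\mathcal V$ has a finite dimensional complement $\mathcal N$ of functions supported in $\{t\le-d\}$, and there is a bounded operator
\[
\tilde G:L^2(\Sigma)\to\mathcal V,\qquad\tL\tilde Gg-g\in\mathcal N.
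\]

Fix such a $d$ with $\overline{D_1}\subset\{t<-5d\}$. Choose $L_0$ as in Section 3 with $L_0=\Lc$ near $\overline D\setminus D_1$, and extend the $Q_i$ from this annulus in the same way. Choose $\chi_1\in C^\infty(\C)$ vanishing near $\overline{D_1}$, with $1-\chi_1\in C_c^\infty(D\cap\{t<-5d\})$. Finally, fix a disc $D'\Supset D$ and put $D^-=D'\cap\{t<-d\}$.

\begin{lemma}\label{box}
There are a bounded operator
\[
N:L^2(D\cap\{t<-5d\})\to L^2(D\cap\{-4d<t<-3d\})
\]
and a bounded operator $\mathcal E:H^{2m}(D)\to\mathcal V$ with the following property. If $v\in H^{2m}_{\rm loc}(\C)$ solves $Pv=0$, where $P=L_0^t-N$, then
\[
\Lc^t\mathcal Ev=0,\qquad\mathcal Ev=v\ \text{ for }t\ge-3d,\qquad\sup_{\Sigma\cap\{t\le-2d\}}|\mathcal Ev|\le C\|v\|_{L^2(D^-)}.
\]
\end{lemma}

\begin{proof}
Let $E$ be a parametrix of $L_0^t$ whose kernel is supported very near the diagonal. Put $v_1=\chi_1v-E[L_0^t,\chi_1]v$. Then $v_1$ vanishes near $\overline{D_1}$, and $\Lc^tv_1=\chi_1L_0^tv+Kv$. Here $K$ has a smooth kernel, compactly supported in $(D\setminus\overline{D_1})\cap\{t<-5d\}$ in each variable.

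Let $\chi_2(t)$ be smooth, equal to one for $t\le-4d$ and to zero for $t\ge-3d$. Set
\[
\mathcal Ev=v_1-\chi_2GKv,\qquad Nv=[\Lc^t,\chi_2]GKv.
\]
Then $\Lc^t\mathcal Ev=\chi_1L_0^tv-Nv=\chi_1Pv$, and $\mathcal Ev=v$ for $t\ge-3d$. The bound follows from interior regularity for $L_0^tv=Nv$ and the Sobolev embedding.
\end{proof}

\subsection*{Improvement of decay}
Let $\ell=2m+3$. On $\{t\ge-5d\}$ put $\mathsf q=\sum_i\sum_{j\le a_i+b_i}|\nabla^jq_i|$, where $(a_i,b_i)$ is the bi-order of $Q_i$. Consider the condition
\[
H(\tau,c_0):\qquad\mathsf q\le e^{-5\ell\tau(t-c_0)}\quad\text{on }\{t\ge c_0\}.
\]

\begin{prop}\label{improve}
There are $\tau_0$ and $C_1$ such that, for $\tau\ge\tau_0$ and $c_0\ge-d$,
\[
H(\tau,c_0)\ \Longrightarrow\ H\big(\tfrac65\tau,\ c_0+C_1\tau^{-1}\log\tau\big).
\]
\end{prop}

\begin{proof}
All constants below are independent of $\tau$ and $c_0$.

\emph{Step 1: the weight.} Put $c=c_0+(4m+1)\tau^{-1}\log\tau$ and
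\begin{gather*}
f(z)=e^{\tau(z-c)},\qquad\Theta(z,w)=\big(1+|f(z)-f(w)|^2+|zf(z)-wf(w)|^2\big)^{1/2},\\
\Psi(z,w)=\Theta(z,w)+\log|f(w)|+4\ell\log\jb{f(w)}+\Lambda(|z|^2+|w|^2).
\end{gather*}
Here $\Lambda\ge\Lambda_0$ is fixed and exceeds the constant in Lemma \ref{formal} for $n=4\ell+2m$. Directly from the definition,
\begin{equation}\label{theta}
|z-w|\,|f(w)|\le\jb z\,\Theta,\qquad\jb{f(w)}\le2\jb{f(z)}\,\Theta.
\end{equation}

The function $\Theta$ is a convex function of sums of harmonic functions of $z$ and of $w$. It is therefore plurisubharmonic both in $(z,w)$ and in $(z,\bar w)$. On $D^-$ we have $|f|\le1$, so the oscillation of $\Theta(z,\cdot)$ there is bounded uniformly in $z$. Because of the term $\log|f(w)|$, the operator $N_w$ has weighted norm $O(e^{-\tau d})$. Hence Lemma \ref{horm} applies to $\Psi$ and to $\Psi+\log|f(z)|$ when $\tau$ is large.

Let $r(z)=(\tau\jb{f(z)})^{-1}$. If one variable moves within distance $r(\zeta)$ of a point $\zeta\in D$, both weights change by a bounded amount. Write $\tn W=\|e^{-\Psi}J'_wW\|$. Rescaled interior estimates give
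\begin{equation}\label{ell}
\sum_{j\le2m}\tn{1_D(z)\,r(z)^{2m}\nabla_z^jW}\le C\big(\tn W+\tn{L_{0,z}W}\big).
\end{equation}
The same holds with a factor $|f(z)|^{-1}$ inserted in each norm.

The operator $Q^\sharp=\tL\circ\chi_1-\chi_1L_0$ on $\Sigma$ has order at most $2m$, and equals $Q[q]$ for $t\ge-5d$. By $H(\tau,c_0)$, its coefficients are bounded by $C\min(1,(\tau^{4m+1}|f|)^{-5\ell})$. In particular,
\begin{equation}\label{small}
|Q^\sharp|\le C\jb f^{-5\ell},\qquad|Q^\sharp|\,|f|\,r^{-2m}\le C\tau^{-2m-1}.
\end{equation}

\emph{Step 2: solving the equation for $\tL$.} Fix $z_*\in D_1$. Let $X$ be the Hilbert space of solutions of $Pv=0$ on $\C$ with norm $\|e^{-\Psi(z_*,\cdot)}J'v\|$. It embeds in $H^{2m}_{\rm loc}$. For fixed $\tau$ and $c$, $\tn\cdot$ is an equivalent norm on $L^2(\Sigma;X)$. On functions supported where $t\le c+1/\tau$, the two norms are uniformly equivalent.

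We claim that for each $g\in L^2(\Sigma;X)$ there is $W_2$ in the Hilbert tensor product $\mathcal V\otimes X$ with
\begin{equation}\label{W2}
\tL_zW_2-g\in\mathcal N\otimes X,\qquad\sum_{j\le2m}\tn{r(z)^{2m}\jb{f(z)}^{-1}\nabla_z^jW_2}\le C\tau^{2m}\tn g.
\end{equation}

Let $\chi$ be a fixed smooth function of $\tau(t-c)$, equal to one for $t\le c$ and to zero for $t\ge c+1/\tau$. With all operators acting in $z$, put
\[
g_-=1_{\{t\le c\}}g,\qquad g'=g-g_--[\tL,\chi]\tilde Gg_-.
\]
Since $g'$ is supported where $|f(z)|\ge1$, we have $\tn{g'/f(z)}\le C\tau^{2m}\tn g$. Extend $g'$ by zero. Lemma \ref{horm}, with the weight $\Psi+\log|f(z)|$, gives $W'$ such that
\[
L_{0,z}W'=g',\qquad P_wW'=0,\qquad\tn{W'/f(z)}\le C\tau^{2m}\tn g.
\]
Now $\chi=1$ on the supports of the elements of $\mathcal N$, and $\chi_1g'=g'$. Hence
\[
\tL_z(\chi\tilde Gg_-+\chi_1W')=g+Q^\sharp_zW'\quad\text{modulo }\mathcal N\otimes X.
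\]
By \eqref{ell} and \eqref{small}, $\tn{Q_z^\sharp W'}\le C\tau^{-1}\tn g$. The function $\chi\tilde Gg_-+\chi_1W'$ satisfies the bound in \eqref{W2}. A Neumann series proves the claim.

\emph{Step 3: an exact solution in both variables.} Fix $i_0$. Let $\psi\in C_c^\infty(D)$ satisfy
\begin{equation}\label{psi}
|\nabla^j\psi|\le|f|^{8\ell},\qquad j\le s.
\end{equation}
Take $W_0$ from Lemma \ref{formal}, with $n=4\ell+2m$ and $e^{\phi_0}=|f|^{8\ell}$. Put $g_1=L_{0,z}W_0$ and $g_2=P_wW_0$.

By Taylor's formula in $z$, the derivatives of order at most $2m$ of $L_{0,z}W_0$ and $L_{0,w}^tW_0$ satisfy the bound (3) of that lemma with an additional factor $C\jb w^C|z-w|^{4\ell}$. By \eqref{theta},
\[
|z-w|^{4\ell}|f(w)|^{8\ell}\le(\jb z\Theta)^{4\ell}\,|f(w)|\jb{f(w)}^{4\ell}.
\]
Powers of $\Theta$ are absorbed by $e^{-\Theta}$. The term $N_wW_0$ only involves values of $W_0$ where $|f(w)|\le1$. It follows that
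\begin{equation}\label{g12}
\tn{g_1}+\sum_{j\le2m}\|e^{-\Psi}\nabla_z^jg_2\|\le\tau^C.
\end{equation}
Lemma \ref{horm} gives $W_1$ with $L_{0,z}W_1=g_1$, $P_wW_1=g_2$ and $\tn{W_1}\le\tau^C$.

The difference $W_0-W_1$ is annihilated by $L_{0,z}$ and $P_w$. Put $g=-Q_z^\sharp(W_0-W_1)$. Then $\tn g\le\tau^C$. For the term with $W_1$, this follows from \eqref{ell} and \eqref{small}. For the term with $W_0$, it follows from \eqref{small} and the inequality
\[
\jb{f(z)}^{-5\ell}|f(w)|^{8\ell}\le C\Theta^{4\ell}\,|f(w)|\jb{f(w)}^{4\ell},
\]
which is a consequence of \eqref{theta}. Take $W_2$ from \eqref{W2} and set
\[
W=\chi_1(z)(W_0-W_1)+W_2\in\mathcal V\otimes X.
\]
Then $\tL_zW\in\mathcal N\otimes X$. Since $\mathcal N\cap\tL\mathcal V=\{0\}$, we have $\tL_zW=0$.

Expand $W=\sum u_k\otimes v_k$ in an orthonormal basis $(v_k)$ of $X$. Then \eqref{id} applies to $u_k$ and $\mathcal Ev_k$. As $\mathcal E:X\to C(\overline\Sigma)$ is bounded, summation gives
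\begin{equation}\label{zero}
\int_\Sigma(Q_z\mathcal E_wW)(z,z)\,dx=0.
\end{equation}

\emph{Step 4: evaluation of the identity.} Let $\kappa(t)$ be smooth, equal to zero for $t\le-3d$ and to one for $t\ge-2d$. The operator $Q-Q[\kappa q]$ is supported in $\{t\le-2d\}$. On $D^-\times D^-$ the functions $\Psi$ and $\jb{f(z)}$ are bounded above. By Lemma \ref{box} and the bounds for $W_0,W_1,W_2$, this operator contributes at most $\tau^C$ to \eqref{zero}. The remaining contribution is
\[
\jb{Q[\kappa q],W_0-W_1+W_2}=\int\kappa q_{i_0}\psi+\jb{Q[\kappa q],W_2-W_1}.
\]

Let $V=\nabla_z^j(W_2-W_1)$ with $j\le2m$. Then $L^t_{0,w}V=N_wV-\nabla_z^jg_2$. The interior estimate in $w$ on the disc of radius $r(z)$ about $z$ gives
\[
|V(z,z)|\le Cr(z)^{-1}\jb{f(z)}^{4\ell+1}\big(\|(e^{-\Psi}V)(z,\cdot)\|+\|(e^{-\Psi}L^t_{0,w}V)(z,\cdot)\|\big).
\]
By \eqref{ell}, \eqref{W2} and \eqref{g12}, the bracket multiplied by $\jb f^{-2m-1}$ has norm at most $\tau^C$ in $L^2(\Sigma)$. The total power of $\jb f$ lost is $1+(4\ell+1)+(2m+1)=5\ell$, and the coefficients of $Q[\kappa q]$ are $O(\jb f^{-5\ell})$. We conclude that
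\begin{equation}\label{weak}
\Big|\int\kappa q_{i_0}\psi\Big|\le\tau^C\qquad\text{for all $\psi$ satisfying \eqref{psi}}.
\end{equation}

\emph{Step 5: pointwise bounds.} Let $z_1\in\overline{D_0}$ with $\re z_1\ge c$, and put $s'=s+2+\max_i(a_i+b_i)$. Take a mollifier with small support in $\{t>0\}$ whose moments of orders $1,\dots,3s'$ vanish. Center it at $z_1$ and scale it by $\epsilon\le1$. On its support $\kappa=1$ and $|f|\ge|f(z_1)|$. Apply \eqref{weak} to suitable multiples of its derivatives. Since $q$ is smooth,
\[
\mathsf q(z_1)\le\tau^C|f(z_1)|^{-8\ell}\epsilon^{-s'}+C\epsilon^{3s'}.
\]
The choice $\epsilon^{s'}=|f(z_1)|^{-2\ell}$ gives $\mathsf q\le\tau^Ce^{-6\ell\tau(t-c)}$ for $t\ge c$. This is the assertion.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
The $q_i$ are smooth and vanish for $t\ge0$. Hence $\sup\mathsf q\,e^{5\ell\tau t}=O(\tau^{-k})$ for every $k$. So for any fixed $C_2>0$, condition $H(\tau,-C_2\tau^{-1}\log\tau)$ holds for all large $\tau$.

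Iterate Proposition \ref{improve} with $\tau_k=(6/5)^k\tau$. The second parameter increases in total by
\[
C_1\sum_{k\ge0}\tau_k^{-1}\log\tau_k\le C_3\tau^{-1}\log\tau,
\]
where $C_3$ does not depend on $C_2$. If $C_2>C_3$, this parameter converges to some $c_\infty<0$. As $\tau_k\to\infty$, we obtain $q=0$ on $\{t>c_\infty\}$. This contradicts $0\in\supp q$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
We apply Theorem \ref{T2} to the perturbations $q\,\partial^j\db^k$. Let $p\in I$ have degree at most $2m-1$, with no term $\alpha^j\beta^{2m-1-j}$ for $j\ge m$. We must show that $p=0$.

Put $x=\alpha\beta$ and $y=1+\alpha+\beta$. The ring of symmetric polynomials is $\C[x,y]$, and $\C[\alpha,\beta]$ is free over it with basis $1,\alpha-\beta$. So $p=p_0+(\alpha-\beta)p_1$, where $p_0,p_1$ lie in the ideal $I_0=(x^m,(x+y)^m)$ of $\C[x,y]$.

We claim that $I_0$ has no nonzero element of degree at most $2m-2$ in $(\alpha,\beta)$. The ideal is homogeneous in $(x,y)$, and the degree in $(\alpha,\beta)$ is the largest value of $2i+l$ over the monomials $x^iy^l$ that occur. So it suffices to consider an element that is homogeneous of degree $m+k$ in $(x,y)$, with $0\le k\le m-2$. At $y=1$ it becomes
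\[
x^ma(x)+(x+1)^mb(x),\qquad\deg a,\ \deg b\le k,
\]
and this polynomial has degree at most $m-2-k$. Differentiate $m-1-k$ times. The derivative of $x^ma$ has degree at most $2k+1$, and is divisible both by $x^{k+1}$ and by $(x+1)^{k+1}$. It therefore vanishes, which forces $a=0$. Then $b=0$ too, and the claim follows.

By the claim, $p_1=0$. Thus $p$ is symmetric, and so has no terms of degree $2m-1$. By the claim again, $p=0$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{plate}.}
Put $\gamma=1+\beta$, so that $I\subset(\alpha^2,\gamma^2)$ for $m=2$. Modulo the larger ideal, the symbols belonging to $c_0$, $c_1$, $c_2$ and $\bar c_2$ are
\[
(1+2\alpha)(1-2\gamma),\qquad-\alpha\gamma,\qquad\alpha\gamma-\alpha,\qquad\gamma+\alpha\gamma.
\]
They are linearly independent, so Theorem \ref{T2} applies. \qed

\begin{remark}\label{sharp}
For monomial perturbations, the criterion of Theorem \ref{T2} is necessary for injectivity of the problem linearized at $\Delta^m$. Indeed, let $\sum c_{jk}\alpha^j\beta^k\in I$ and $\psi\in C_c^\infty(\Omega)$. For large $n$,
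\[
Q=\sum c_{jk}(\partial^{n-j}\db^{n-k}\psi)\,\partial^j\db^k=\Delta^mS+S'\Delta^m
\]
with compactly supported differential operators $S,S'$. So $\int vQu=0$ for all polyharmonic $u,v$. The ideal $I$ has codimension $2m^2$, since it has the two zeros $(0,-1)$ and $(-1,0)$, each of multiplicity $m^2$. Theorem \ref{T1} recovers exactly $2m^2$ coefficients, so no further monomial can be added.
\end{remark}

\section{Proof of uniqueness of the surface and the local solutions}

We now prove Theorem \ref{T3}. Statement (2) implies (1), because corresponding solutions agree near the boundary. Assume (1).

Shrink $U$ to a tubular neighborhood of the boundary, and take a smaller one $U'\Subset U$. Put $\widehat M_i=M_i\cup U$ and $M_i'=M_i\cup U'$. Given a solution $u$ of $\Lc_1$ on $M'_1$, replace it in $M_1$ by a solution of $\Lc_2$ in $M_2$ with the same Cauchy data. We obtain a solution $Tu$ on $M'_2$. By unique continuation, $Tu$ is unique and equals $u$ on $U'$. Thus $T$ is a linear bijection of solution spaces. The same holds on the $\widehat M_i$.

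\subsection*{The surface}
Let $h$ be real and harmonic on $\widehat M_1$. Let $\tilde h$ be the harmonic function on $M_2$ with the same boundary values. We show that $h=\tilde h$ on $U'\cap M_1$.

Take $p$ in this set with $dh(p)\ne0$, and let $u$ be given by Proposition \ref{cgo} on $M'_1$. Choose $\chi\in C_c^\infty(M_2)$ with $\chi=1$ near $p$, such that $d\chi$ is supported in the part of $U'$ where $|h-\tilde h|<\eta$. Interior estimates give
\[
\|e^{-\tau\tilde h}\Lc_2(\chi Tu)\|=\|e^{-\tau\tilde h}[\Lc_1,\chi]u\|\le C_\eta e^{C\eta\tau}.
\]
Apply Lemma \ref{carl} with $\phi=-\tilde h+\eta\rho$, where $\rho$ is a fixed strictly subharmonic function on $\widehat M_2$. This yields $\|e^{-\tau\tilde h}\chi Tu\|\le C_\eta e^{C\eta\tau}$, with $C$ independent of $\eta$.

Near $p$ we have $Tu=u$. Comparing with the lower bound in Proposition \ref{cgo} and letting $\tau\to\infty$, we find $h(p)-\tilde h(p)\le C\eta$. Let $\eta\to0$, and repeat the argument for $-h$. If $h$ is not constant, such points $p$ are dense. So $h=\tilde h$ on $U'\cap M_1$.

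Let $F$ be a proper holomorphic embedding of $\widehat M_1$ in $\C^3$. By what we have shown, $F|_U$ extends to a harmonic map $\tilde F:\widehat M_2\to\C^3$. By analytic continuation, $\tilde F$ is holomorphic and takes values in the closed analytic set $F(\widehat M_1)$. Hence $F^{-1}\circ\tilde F$ is a holomorphic map $\widehat M_2\to\widehat M_1$ that is the identity on $U$. Exchanging the two surfaces gives its inverse. From now on we identify the surfaces and drop their indices.

\subsection*{The local solutions}
Let $V\Subset M'$ be a smoothly bounded coordinate disc and $p\in V$. Normalize $F(p)=0$ and regard $F$ as a map to $\mathbb R^6$. We can find $b>0$, unit vectors $\theta_1,\dots,\theta_n$, and a smooth partition of unity $\chi_0,\dots,\chi_n$ near $\overline{M'}$, such that
\[
\supp\chi_0\Subset V_1\Subset V,\qquad\theta_j\cdot F\ge4b\ \text{ on }\supp\chi_j\quad(j\ge1),
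\]
for some open $V_1$. Let $V_0=V\cap\{|F|<b\}$. We claim that all solutions $u$ of $\Lc_1$ on $\widehat M$ satisfy
\begin{equation}\label{local}
\|Tu\|_{L^2(V_0)}\le C\|u\|_{H^{2m}(V_1)}.
\end{equation}

For $\lambda\in\mathbb R^6$ write $\|g\|_\lambda=\|e^{-\lambda\cdot F}g\|_{L^2(M')}$. We use Lemma \ref{carl} with $\tau=\max(|\lambda|,\tau_0)$ and $\phi=\pm\lambda\cdot F/\tau+\eta|F|^2$, for a small fixed $\eta$. It gives right inverses $G_\lambda$ of $\Lc_1$ on $M'$ with
\[
\|G_\lambda g\|_\lambda\le Ce^{b|\lambda|}\|g\|_\lambda.
\]
If $v\in L^2(M')$ solves $\Lc_1v=0$, then $Tv-v$ is supported in the compact set $M\setminus U'$, and $\Lc_2(Tv-v)=(\Lc_1-\Lc_2)v$. The same lemma and interior estimates give $\|Tv\|_\lambda\le Ce^{b|\lambda|}\|v\|_\lambda$. Hence
\begin{equation}\label{Tv}
\|Tv\|_{L^2(V_0)}\le Ce^{2b|\lambda|}\|v\|_\lambda.
\end{equation}
In particular, for $|\lambda-\lambda'|\le1$,
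\begin{equation}\label{step}
\|T(G_\lambda-G_{\lambda'})g\|_{L^2(V_0)}\le Ce^{3b|\lambda|}\|g\|_\lambda.
\end{equation}

Put $g_j=\Lc_1(\chi_ju)$ and $g_{jk}=\chi_kg_j-\chi_jg_k$. Since $\sum g_k=0$, we have $g_j=\sum_kg_{jk}$. Also, $g_{jk}$ is supported in $\supp\chi_j\cap\supp\chi_k$. For a large integer $R$, let $\lambda_0=0$ and $\lambda_j=R\theta_j$. Then
\[
u=\sum_j(\chi_ju-G_{\lambda_j}g_j)+\sum_{j<k}(G_{\lambda_j}-G_{\lambda_k})g_{jk},
\]
and every term is a solution. We apply $T$ to each term and estimate it on $V_0$.

In the first sum, \eqref{Tv} bounds the term $j=0$ by the right side of \eqref{local}. The other terms are $O(e^{-bR})$.

In the second sum, join $\lambda_j$ to $\lambda_k$ along a segment, in steps of length at most one, and use \eqref{step}. If $j\ge1$, then along the segment $|\lambda|\le R$ and $\lambda\cdot F\ge4bR$ on $\supp g_{jk}$. The total is $O(Re^{-bR})$. If $j=0$, the total is at most
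\[
C\sum_{l\ge0}e^{-bl}\|g_{0k}\|\le C\|u\|_{H^{2m}(V_1)}.
\]
Letting $R\to\infty$ proves \eqref{local}.

Since $p\in V$ was arbitrary, \eqref{local} and elliptic regularity show that $T$ is continuous for the topology of $C^\infty(V)$. So is $T^{-1}$. We now use the Lax--Malgrange theorem \cite{La,Ma}: if the transpose of an elliptic operator has the unique continuation property, and the complement of $V$ has no compact component, then global solutions are dense among the solutions on $V$. Thus $T$ extends uniquely to a topological isomorphism between the solution spaces on $V$.

By density, these isomorphisms commute with restriction to smaller discs, and are the identity on discs in $U'$. They define the required isomorphism of sheaves, and Theorem \ref{T3} is proved. \qed

\end{document}
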